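\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Num}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}

\title{Optimal Lieb--Robinson exponent and minimal times\\ for strongly long-range spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ quantum spins on a $d$-dimensional grid, controlled by arbitrary one-body fields and by two-body interactions of norm at most $|j-k|^{-\alpha}$, where $0\leqslant\alpha<d$. Let $\lambda$ be the largest eigenvalue of the matrix of these bounds. The Lieb--Robinson method allows commutators to grow at the rate $2\lambda$, and the minimal time for sending a qubit was known only up to a constant factor. We prove that the optimal rate is $\lambda$, and we determine the minimal times asymptotically. In units of $\lambda^{-1}\log N$, it takes time $1/2$ to entangle a spin with the others, $1$ to transfer a qubit through a medium prepared in advance, $3/2$ to transfer it starting from a product state, and $2$ if the medium must also be restored.
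\end{abstract}

\section{Introduction}

\subsection{Main results}

Let $\Lambda=\{1,\dots,L\}^d$ with $L\geqslant2$, and $N=L^d$. Each site of $\Lambda$ carries a spin with state space $\C^D$, where $D\geqslant2$ is fixed. The wave function $\psi(t)\in(\C^D)^{\otimes\Lambda}$ solves
\begin{equation}\label{Schro}
i\frac{d\psi}{dt}=H(t)\psi\,,\qquad H(t)=\sum_{\{j,k\}\subset\Lambda}h_{jk}(t)+\sum_{j\in\Lambda}h_j(t)\,.
\end{equation}
The Hermitian operators $h_{jk}=h_{kj}$ and $h_j$ act on the indicated sites and are piecewise continuous in time. They are the controls. We fix $\alpha\in[0,d)$ and call $H$ \emph{admissible} if
\begin{equation}\label{adm}
\|h_{jk}(t)\|\leqslant J_{jk}:=|j-k|^{-\alpha}\,,\quad\forall j\neq k\,,\ \forall t\,.
\end{equation}
No bound is imposed on the fields $h_j$. The propagator $U(T)$ of an admissible Hamiltonian is called an \emph{admissible unitary of duration $T$}. We set $J_{jj}=0$ and
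$$\lambda:=\text{the largest eigenvalue of the matrix }J\,.$$
It is of order $N^{1-\alpha/d}$, and equals $N-1$ for all-to-all couplings ($\alpha=0$). Interactions in this strongly long-range regime occur between trapped ions and between atoms in a cavity.

The question is how fast information can travel in (\ref{Schro}). Let $x\neq y$ be two sites and $\delta\in(0,1/2)$. We identify $\C^2$ with the span of two orthonormal vectors $\ket0,\ket1$ of $\C^D$. A unitary $U$ \emph{transfers a qubit from $x$ to $y$} if
\begin{equation}\label{transfer}
\|U(\chi_x\otimes\Omega)-\chi_y\otimes\Omega'\|\leqslant\delta\quad\text{for every unit vector }\chi\in\C^2\,,
\end{equation}
where $\Omega$ and $\Omega'$ are unit vectors for the sites of $\Lambda\setminus\{x\}$ and $\Lambda\setminus\{y\}$, independent of $\chi$. For $k=1,\dots,4$, let $T_k$ be the infimum of the durations of the admissible unitaries that perform the $k$-th of the following tasks:
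\begin{enumerate}
\item send some product vector to a vector whose reduced density matrix at $x$ has no eigenvalue above $\frac12+\delta$;
\item achieve (\ref{transfer}) for some $\Omega$ and $\Omega'$;
\item achieve (\ref{transfer}) for $\Omega=\ket{0\cdots0}$ and some $\Omega'$;
\item achieve (\ref{transfer}) for $\Omega=\ket{0\cdots0}$ and $\Omega'=\ket{0\cdots0}$.
\end{enumerate}

Lower bounds on transfer times come from Lieb--Robinson bounds \cite{LR}, that is, estimates of $\|[U(t)^*AU(t),B]\|$ for operators $A$, $B$ acting at $x$, $y$. Counting paths bounds this norm by a multiple of $(e^{2tJ})_{xy}$ (see \cite[Corollary 7]{CL}), which behaves like $e^{2\lambda t}/N$. Guo, Tran, Childs, Gorshkov and Gong \cite{Guo} proved that signalling across the grid takes a time at least $c\lambda^{-1}\log N$, and asked for the optimal bound. A recent protocol of Shou, Mooney, Upadhyaya and Gorshkov \cite{Shou} shows that this order of magnitude is the right one. These results determine neither the fastest rate at which commutators can grow, nor the constants in the minimal times. Our first theorem shows that the fastest rate is half of the one given by path counting.

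\begin{thm}\label{thm:LR}
For every $\eps\in(0,1)$, there exist $C_\eps,c_\eps,N_\eps>0$, depending only on $(\eps,d,\alpha,D)$, with the following properties.
\begin{itemize}
\item[(i)] For every admissible unitary $U$ of duration $t$, and all operators $A,B$ of norm at most $1$ acting on disjoint sets $\Lambda_1,\Lambda_2\subset\Lambda$,
\begin{equation}\label{LR}
\|[U^*AU,B]\|\leqslant C_\eps\,e^{\eps\lambda t}\sum_{x\in\Lambda_1,\,y\in\Lambda_2}\Big(\frac{J_{xy}}{\lambda}+\frac{e^{\lambda t}}{N}\Big)\,.
\end{equation}
\item[(ii)] If $N\geqslant N_\eps$, $x\neq y$ and $1\leqslant\lambda t\leqslant\log N$, there exist an admissible unitary $U$ of duration $t$ and operators $A,B$ of norm $1$ acting at $x,y$ such that
$$\|[U^*AU,B]\|\geqslant c_\eps\,\frac{e^{(1-\eps)\lambda t}}{N}\,.$$
\end{itemize}
\end{thm}

The term $J_{xy}/\lambda$ in (\ref{LR}) is the effect of the direct coupling during a time $1/\lambda$. Our second theorem gives the four minimal times.

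\begin{thm}\label{thm:T}
Let $0\leqslant\alpha<d$, $D\geqslant2$ and $\delta\in(0,1/2)$. As $N\to\infty$, uniformly with respect to $x\neq y$,
$$T_k=\Big(\frac k2+o(1)\Big)\frac{\log N}{\lambda}\,,\qquad k=1,2,3,4\,.$$
\end{thm}

In particular, with all-to-all couplings of norm $1$, moving a qubit through a register of zeros takes the time $(2+o(1))\log N/N$. To leading order, the minimal times depend neither on the accuracy, nor on the distance between $x$ and $y$, nor on $D$: a bounded number of ancillas per site does not help. We do not determine the size of the terms $o(1)$. The exact constant for the encoding of a qubit into a GHZ state also remains open.

\subsection{Bibliographical comments}

\subsubsection{Commutator bounds and mean-field dynamics}

We refer to \cite{review} for Lieb--Robinson bounds in general, including the range $\alpha>d$. For kicked tops, Yin and Lucas \cite{YL} gained a factor $2$ on the Lieb--Robinson exponent. Their result concerns correlators at infinite temperature, whereas (\ref{LR}) holds in operator norm, hence in every state. For mean-field bosons starting from a product state, Lemm and Rademacher \cite{LemmR} describe commutators by the linearized dynamics. Lashkari et al.\ \cite[Section 5.4]{Lashkari} proved that, on dense graphs, a product state keeps almost pure one-site marginals during a logarithmic time. The value of $T_1$ is the sharp form of this fact for (\ref{Schro}).

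Two known techniques enter our lower bounds on the times. The fact that measuring a few random spins almost decorrelates the others (Proposition \ref{P:meas}) is due to Brand\~ao and Harrow \cite{BH}, after the classical result of Raghavendra and Tan \cite{RT}. Proposition \ref{P:dec} uses the scheme by which Beauchard, Coron and Teismann \cite{BCT} obtain a positive minimal time for a particle in an electric field: the unbounded controls are absorbed in an approximate solution, and Duhamel's formula leaves a remainder which is bounded independently of them.

\subsubsection{Fast protocols}

Our controls rely on the two-axis squeezing Hamiltonian of Kitagawa and Ueda \cite{KU}. Yin \cite{Yin1} proposed to squeeze a collective spin, to displace it under the control of one qubit, and to amplify the displacement by reversing the squeezing. In \cite{Yin2}, he proved that interactions between a large but bounded number of spins perform gates in time $N^{-1+\eps}$. The authors of \cite{Shou} combine the same three stages with quantum signal processing, and obtain GHZ encoding in time $O(\log N/N)$ with two-body interactions. We use these ideas as well. To reach the optimal constants, we squeeze the principal mode of (a truncation of) $J$, and we design a transfer in which the amplification never has to be uncomputed. This transfer is a form of one-bit teleportation \cite{ZLC}, with the bits stored in a momentum modulo an integer, as in \cite{GKP}.

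\subsection{Notations}

We write $\M$ for the complex $D\times D$ matrices, $a_j$ for the matrix $a\in\M$ acting at the site $j$, and $\Tr_k$ for the partial trace at $k$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. We fix a basis $(\sigma^\mu)$ of $\M$ made of Hermitian matrices, orthonormal for $\|\cdot\|_2$. For $\xi=(\xi_j)\in\M^\Lambda$, we denote by $|\xi|\in\R^\Lambda$ the vector $(\|\xi_j\|_1)$. Inequalities between real vectors or matrices indexed by $\Lambda$ are entrywise; $I$ is the identity matrix and $\Pi$ is the matrix with all entries equal to $1/N$. For an operator $A$ on $(\C^D)^{\otimes\Lambda}$, we set
$$\nu_j(A):=\sup_{\|a\|\leqslant1}\|[a_j,A]\|\,,\qquad\nu(A):=(\nu_j(A))_{j\in\Lambda}\,,\qquad\bar\nu(A):=\frac1N\sum_j\nu_j(A)\,.$$
The normalized partial trace $E_{\Lambda'}$ over $\Lambda'\subset\Lambda$ is a composition of averages of conjugations by one-site unitaries, so that
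\begin{equation}\label{Haar}
\|A-E_{\Lambda'}A\|\leqslant\sum_{j\in\Lambda'}\nu_j(A)\,.
\end{equation}
The constants $C,c>0$ depend only on $(d,\alpha,D)$ unless otherwise stated; subscripts indicate a further dependence.

\emph{From now on, the unit of time is $1/\lambda$}: condition (\ref{adm}) becomes $\|h_{jk}\|\leqslant J_{jk}/\lambda$. The adjoint of an admissible unitary is admissible with the same duration, and a product of one-site unitaries is admissible with any positive duration.

\section{Estimates uniform with respect to the controls}\label{sec:lower}

The argument is semi-classical. The classical limit of (\ref{Schro}) is a Hartree equation, and its linearization grows at most at the rate $1$ in our unit of time (Section \ref{ss:lin}). On a bounded time interval, this linearization governs the expectation of commutators in almost classical states (Section \ref{ss:class}). Two difficulties remain: an operator norm involves all states, and classical states do not stay classical up to the time $\log N$. We overcome both by measuring a bounded number of random spins at regular intervals (Section \ref{ss:obs}). This makes every state almost classical, and it hardly changes an observable whose commutators are still small. Section \ref{ss:dec} applies the result to product states.

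\subsection{The coupling matrix}

Let $G_{jk}:=\lambda^{-1}\max(1,|j-k|)^{-\alpha}$ for $j,k\in\Lambda$. We fix an integer $m\geqslant2$ such that $m':=m/(m-1)$ satisfies $\alpha m'<d$. Since $\lambda$ lies between the smallest and the largest row sum of $J$, we have $cL^{d-\alpha}\leqslant\lambda\leqslant CL^{d-\alpha}$. Hence
\begin{equation}\label{G1}
G\geqslant c\,\Pi\,,\qquad\frac1N\sum_k(NG_{jk})^{m'}\leqslant C\,,\qquad G_{ij}G_{jk}\leqslant CG_{ik}(G_{ij}+G_{jk})\,,
\end{equation}
the last inequality because $|i-j|$ or $|j-k|$ is at least $|i-k|/2$. By the inequalities of H\"older and Markov, for $\theta_k\geqslant0$ and $\beta>0$,
\begin{equation}\label{G2}
\sum_kG_{jk}\theta_k\leqslant C\Big(\frac1N\sum_k\theta_k^m\Big)^{1/m}\,,\qquad\sum_{k\,:\,G_{jk}>\beta/N}G_{jk}\leqslant C\beta^{1-m'}\,.
\end{equation}
Moreover,
\begin{equation}\label{G3}
G^2\leqslant CG\,,\qquad G\Pi+\Pi G\leqslant C\Pi\,,\qquad G^m\leqslant C\Pi\,.
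\end{equation}
The first two bounds follow from (\ref{G1}) and the boundedness of the row sums. For the third one, equip $\Lambda$ with the uniform probability. By (\ref{G1}) and Young's inequality for kernels, $G$ maps $L^r$ to $L^s$ with norm at most $C$ when $1/s=1/r-1/m$. Thus $G^m$ maps $L^1$ to $L^\infty$ with norm at most $C$.

In this section, \emph{we assume that $h_j=0$}. Indeed, passing to the interaction picture multiplies $U(t)$ on the left by a product of one-site unitaries and preserves $\|h_{jk}\|$, and none of the statements below is affected by such a factor. We write $h_{jk}=\sum_\mu\sigma^\mu_jf^\mu_{jk}$, where $f^\mu_{jk}$ is Hermitian, acts at the site $k$, and $\|f^\mu_{jk}\|\leqslant CG_{jk}$. For $a\in\M$,
\begin{equation}\label{Heis}
i[H,a_j]=\sum_\mu c^\mu_jF^\mu_j\,,\qquad\text{where }c^\mu:=i[\sigma^\mu,a]\,,\quad F^\mu_j:=\sum_{k\neq j}f^\mu_{jk}\,.
\end{equation}
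The two factors commute, $\|c^\mu\|\leqslant2\|a\|$ and $\|F^\mu_j\|\leqslant C$.

Let $A(t):=U(t)AU(t)^*$. Differentiating $[U(t)^*a_jU(t),A]$ and using (\ref{Heis}), we get $\nu(A(t))\leqslant\nu(A)+C\int_0^t(I+G)\nu(A(s))\,ds$. Since $(I+G)^n\leqslant C^n(I+G)$, iteration gives the rough bound
\begin{equation}\label{rough}
\nu(A(t))\leqslant e^{Ct}(I+G)\nu(A)\,.
\end{equation}

\subsection{The linearized Hartree equation}\label{ss:lin}

A \emph{profile} is a family $\rho=(\rho_j)_{j\in\Lambda}$ of density matrices on $\C^D$. The Hartree equation is
\begin{equation}\label{Hartree}
\dot\rho_j=-i[\bar h_j,\rho_j]\,,\qquad\bar h_j:=\sum_{k\neq j}\Tr_k(h_{jk}\rho_k)\,.
\end{equation}
It conjugates each $\rho_j$ by a unitary, so its solutions are global and remain profiles. Its linearization along a solution is
\begin{equation}\label{lin}
\dot\xi_j=-i[\bar h_j,\xi_j]-i[B_j(\xi),\rho_j]\,,\qquad B_j(\xi):=\sum_{k\neq j}\Tr_k(h_{jk}\xi_k)\,.
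\end{equation}
For $M\geqslant1$, we define the matrix
$$\Gamma_M:=M^{2m}\,(I+G+e^M\Pi)\,.$$

\begin{Prop}\label{P:lin}
Every solution $\xi(t)\in\M^\Lambda$ of (\ref{lin}) satisfies $|\xi(t)|\leqslant C\,\Gamma_M|\xi(s)|$ for $0\leqslant s\leqslant t\leqslant M$, where $C$ does not depend on $M$.
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{P:lin}:} After conjugation at each site by the propagator of $\bar h_j$, the $\rho_j$ are constant and (\ref{lin}) reads $\dot\xi=\mathcal K(t)\xi$, with $(\mathcal K\xi)_j=-i[B_j(\xi),\rho_j]$. The norms of the $h_{jk}$ are unchanged, and $|\mathcal K\xi|\leqslant2G|\xi|$. Let $R(t,s)$ be the propagator of this equation.

\textbf{Step 1: The Euclidean norm of $|\xi|$ grows at most by a factor $4e^{t-s}$.} Assume first that the $\xi_j(s)$ are Hermitian; then so are $\xi_j(t)$ and $B_j(\xi(t))$. Define $u_j\in\M$ by
$$\dot u_j=-iB_j(\xi)\rho_j^{1/2}\,,\qquad u_j(s)=0\,,$$
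and let $z_j:=\rho_j^{1/2}u_j^*$. Then $\|z_j\|_1\leqslant\|u_j\|_2$ and $\xi_j=\xi_j(s)+z_j+z_j^*$, because both sides have the same derivative. Therefore
$$\frac12\frac d{dt}\sum_j\|u_j\|_2^2=\sum_{j\neq k}\Im\Tr\Big(h_{jk}\;z_j\otimes\big(\xi_k(s)+z_k+z_k^*\big)\Big)\,,$$
where the sum is over ordered pairs. The terms containing $z_j\otimes z_k^*$ and $z_j^*\otimes z_k$ are complex conjugate, so their imaginary parts cancel. This cancellation is the source of the factor $2$ that we gain. Set $\omega^2:=\sum_j\|u_j\|_2^2$ and $\omega_0^2:=\sum_j\|\xi_j(s)\|_1^2$. Since the matrix $J/\lambda$ has norm $1$,
$$\frac12\frac{d\omega^2}{dt}\leqslant\sum_{j\neq k}\frac{J_{jk}}\lambda\|u_j\|_2\big(\|\xi_k(s)\|_1+\|u_k\|_2\big)\leqslant\omega(\omega_0+\omega)\,.$$
Thus $\omega\leqslant(e^{t-s}-1)\omega_0$, and $|\xi(t)|$ has Euclidean norm at most $\omega_0+2\omega\leqslant2e^{t-s}\omega_0$. A general $\xi(s)$ is split into its Hermitian and anti-Hermitian parts.

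\textbf{Step 2: Conclusion.} The propagator $R(t,s)$ is the sum of the terms of order less than $2m$ of its Dyson series and of
$$\int_{s<t_1<\dots<t_{2m}<t}\mathcal K(t_{2m})\cdots\mathcal K(t_{m+1})\,R(t_{m+1},t_m)\,\mathcal K(t_m)\cdots\mathcal K(t_1)\,dt_1\cdots dt_{2m}\,.$$
By (\ref{G3}), the former terms are dominated by $CM^{2m}(I+G)$. In the integrand, the factors on the right send a unit datum at one site to a family of Euclidean norm at most $CN^{-1/2}$, because $G^m\leqslant C\Pi$. For the same reason, the factors on the left send a family of Euclidean norm $1$ to one whose entries are at most $CN^{-1/2}$. By Step 1, the integral is dominated by $CM^{2m}e^M\Pi$. \hfill$\Box$

\subsection{Almost classical states}\label{ss:class}

For vectors $\chi,\psi$ of norm at most $1$ and a profile $\rho$, let
$$\Delta_k(\chi;\psi,\rho):=\sup_{\|a\|\leqslant1}\big|\big\langle\chi,(a_k-\Tr(\rho_ka))\psi\big\rangle\big|\leqslant2\,,$$
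$$\Delta(\psi,\rho):=\sup_{\|\chi\|\leqslant1}\Big(\frac1N\sum_k\Delta_k(\chi;\psi,\rho)^m\Big)^{1/m}\,.$$
We need three properties of $\Delta$. First, with $\bar F^\mu_j:=\sum_{k\neq j}\Tr(\rho_kf^\mu_{jk})$, inequality (\ref{G2}) gives
\begin{equation}\label{D1}
\|(F^\mu_j-\bar F^\mu_j)\psi\|\leqslant C\Delta(\psi,\rho)\,.
\end{equation}
Second, $\Delta_k(\chi;a_j\psi,\rho)=\Delta_k(a_j^*\chi;\psi,\rho)$ for $k\neq j$, so that
\begin{equation}\label{D2}
\Delta(a_j\psi,\rho)\leqslant\Delta(\psi,\rho)+2N^{-1/m}\quad\text{if }\|a\|\leqslant1\,.
\end{equation}
Third, if $\psi$ solves (\ref{Schro}) and $\rho$ solves (\ref{Hartree}), then
\begin{equation}\label{D3}
\Delta(\psi(t),\rho(t))\leqslant e^{C|t-s|}\Delta(\psi(s),\rho(s))\,.
\end{equation}
Indeed, let $\chi$ also solve (\ref{Schro}) and let $\|a\|\leqslant1$. By (\ref{Heis}) and (\ref{Hartree}), the derivative of $\langle\chi,(a_j-\Tr(\rho_ja))\psi\rangle$ is
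$$\sum_\mu\Big(\bar F^\mu_j\big\langle\chi,(c^\mu_j-\Tr(\rho_jc^\mu))\psi\big\rangle+\big\langle\chi,c^\mu_j(F^\mu_j-\bar F^\mu_j)\psi\big\rangle\Big)\,.$$
By (\ref{D1}), its modulus is at most $C\Delta_j(\chi;\psi,\rho)+C\Delta(\psi,\rho)$. We integrate in time, take the supremum over $a$, the $L^m$ norm in $j$ and the supremum over $\chi$. Gronwall's lemma gives (\ref{D3}).

\begin{Prop}\label{P:class}
For every $M\geqslant1$, there exist $\eta_M,N_M>0$ such that the following holds for $N\geqslant N_M$. If $U$ is admissible of duration $T\leqslant M$, and if $\psi$ is a unit vector with $\Delta(\psi,\rho)\leqslant\eta_M$ for some profile $\rho$, then
$$|\langle\psi,[a_j,UAU^*]\psi\rangle|\leqslant CM\,\big(\Gamma_M\nu(A)\big)_j$$
for every operator $A$, every site $j$ and every $a\in\M$ with $\|a\|\leqslant1$. The constant $C$ does not depend on $M$.
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{P:class}:} Let $\psi(t)$ and $\rho(t)$ be the solutions of (\ref{Schro}) and (\ref{Hartree}) which are equal to $\psi$ and $\rho$ at the time $T$. Let $w:=(I+G)\nu(A)$. By (\ref{rough}) and (\ref{G3}),
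$$\nu(A(t))\leqslant C_Mw\ \text{ on }[0,T]\,,\qquad Gw\leqslant Cw\,,\qquad w\leqslant\Gamma_M\nu(A)\,.$$
Let $\mathcal F$ be the set of solutions $\phi$ of (\ref{Schro}) such that $\phi(s)=a'_l\psi(s)$ for some time $s\in[0,T]$, some site $l$ and some $\|a'\|\leqslant1$. It contains $\psi(\cdot)$. By (\ref{D2}) and (\ref{D3}),
$$\Delta(\phi(t),\rho(t))\leqslant\eta:=C_M(\eta_M+N^{-1/m})\,,\qquad\forall\phi\in\mathcal F\,,\ \forall t\in[0,T]\,.$$
For $\phi\in\mathcal F$, we define $\xi^\phi(t)\in\M^\Lambda$ by
$$\Tr(\xi^\phi_j(t)\,a)=\langle\phi(t),[a_j,A(t)]\psi(t)\rangle\,,\qquad\forall a\in\M\,.$$
Then $|\xi^\phi(0)|\leqslant\nu(A)$, and we have to bound $|\xi^\psi(T)|$.

\textbf{Step 1: Equation satisfied by $\xi^\phi$.} By (\ref{Heis}),
$$\Tr(\dot\xi^\phi_ja)=\sum_\mu\big\langle\phi,F^\mu_j[c^\mu_j,A(t)]\psi\big\rangle+\sum_\mu\sum_{k\neq j}\big\langle\phi,[f^\mu_{jk},A(t)]\,c^\mu_j\psi\big\rangle\,.$$
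We replace $F^\mu_j$ by $\bar F^\mu_j$ in the first sum, and $c^\mu_j$ by $\Tr(\rho_jc^\mu)$ in the second one. The right-hand side becomes
$$\sum_{k\neq j}\Tr\Big(i[h_{jk},a_j]\,\big(\xi^\phi_j\otimes\rho_k+\rho_j\otimes\xi^\phi_k\big)\Big)\,.$$
Thus $\xi^\phi$ solves (\ref{lin}) with a source term $e_j$, which is the error made in the two replacements. For $\|a\|\leqslant1$, the first error is at most $C_M\eta w_j$, by (\ref{D1}) applied to $\phi$. For the second one, we expand $f^\mu_{jk}$ on the $\sigma^{\mu'}_k$, with coefficients bounded by $CG_{jk}$. We write $[\sigma^{\mu'}_k,A(t)]^*\phi=C_Mw_k\chi^{\mu'}_k$ with $\|\chi^{\mu'}_k\|\leqslant1$. This gives
$$\|e_j\|_1\leqslant C_M\eta w_j+C_M\sum_kG_{jk}\theta_{jk}w_k\,,\qquad\theta_{jk}:=\sum_{\mu'}\Delta_j(\chi^{\mu'}_k;\psi,\rho)\,.$$
The vectors $\chi^{\mu'}_k$ do not depend on $j$. Hence (\ref{G2}) gives $\sum_jG_{ij}\theta_{jk}\leqslant C\eta$ for all $i,k$. With the last inequality of (\ref{G1}), we obtain $\sum_jG_{ij}G_{jk}\theta_{jk}\leqslant C\eta G_{ik}$. Therefore
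\begin{equation}\label{source}
G|e|\leqslant C_M\eta\,Gw\leqslant C_M\eta\,w\,.
\end{equation}

\textbf{Step 2: An averaged estimate.} Proposition \ref{P:lin} and Duhamel's formula give $|\xi^\phi(t)|\leqslant C\Gamma_M\nu(A)+C\int_0^t\Gamma_M|e(s)|\,ds$. By (\ref{G1}) and (\ref{G3}), we have $G\Gamma_M\leqslant C\Gamma_M$ and $G\Gamma_M\leqslant C_MG$. Using (\ref{source}), we get
\begin{equation}\label{averaged}
G|\xi^\phi(t)|\leqslant C\Gamma_M\nu(A)+C_M\eta\,w\,,\qquad\forall\phi\in\mathcal F\,,\ \forall t\in[0,T]\,.
\end{equation}

\textbf{Step 3: Conclusion.} We now take $\phi=\psi$ and order the factors of (\ref{Heis}) in the other way:
$$\Tr(\dot\xi^\psi_ja)=\sum_\mu\big\langle\psi,[c^\mu_j,A(t)]F^\mu_j\psi\big\rangle+\sum_\mu\sum_{k\neq j}\big\langle(c^\mu_j)^*\psi,[f^\mu_{jk},A(t)]\psi\big\rangle\,.$$
Let $\|a\|\leqslant1$. By (\ref{D1}), the first sum equals $\Tr(-i[\bar h_j,\xi^\psi_j]a)$ up to $C_M\eta w_j$. For fixed $t$ and $\mu$, let $\phi\in\mathcal F$ be the solution equal to $\frac12(c^\mu_j)^*\psi(t)$ at the time $t$. The corresponding sum over $k$ is at most $C(G|\xi^\phi(t)|)_j$ in modulus, and (\ref{averaged}) applies. Hence
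$$\big\|\dot\xi^\psi_j+i[\bar h_j,\xi^\psi_j]\big\|_1\leqslant(C+C_M\eta)\,(\Gamma_M\nu(A))_j\,.$$
We choose $\eta_M$ and $N_M$ so that $C_M\eta\leqslant1$. Since the flow generated by $\bar h_j$ preserves the trace norm, integration over $[0,T]$ ends the proof. \hfill$\Box$

\subsection{Approximate evolution of observables}\label{ss:obs}

Consider the following random measurement. We choose a site $l$ uniformly and a Haar distributed orthonormal basis of $\C^D$, with rank-one projections $\pi^1,\dots,\pi^D$, and we measure the spin $l$ in this basis. Its action on observables is $\mathcal T(A):=\mathbb E\sum_i\pi^i_lA\pi^i_l$. For an integer $r\geqslant1$, let
$$\mathcal E_r:=\frac1r\sum_{n=0}^{r-1}\mathcal T^n\,.$$
The map $A\mapsto\sum_i\pi^i_lA\pi^i_l$ is an average of conjugations by unitaries at $l$. Hence $\mathcal T$ is a contraction and $\|A-\mathcal T(A)\|\leqslant\bar\nu(A)$. By the invariance of the Haar measure, $\mathcal T$ commutes with every conjugation by a one-site unitary. It follows that
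\begin{equation}\label{Er}
\|A-\mathcal E_r(A)\|\leqslant r\,\bar\nu(A)\,,\qquad[a_j,\mathcal E_r(A)]=\mathcal E_r([a_j,A])\,.
\end{equation}
We include the short proof of the form of the result of \cite{BH,RT} that we need.

\begin{Prop}\label{P:meas}
For every unit vector $\psi$, there exists a random unit vector $\psi'$, with profile of one-site marginals $\rho'$, such that $\langle\psi,\mathcal E_r(A)\psi\rangle=\mathbb E\langle\psi',A\psi'\rangle$ for every $A$, and
$$\mathbb E\,\Delta(\psi',\rho')^{2m}\leqslant C\Big(\frac1r+\frac1N\Big)\,.$$
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{P:meas}:} Let $\psi_n$ be the normalized state after $n$ successive measurements, with independent choices of sites and bases. We take $\psi'=\psi_n$ with $n$ uniform in $\{0,\dots,r-1\}$, which gives the required identity. For a unit vector $\phi$ with marginals $\rho_k$ and $\rho_{kl}$, let
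$$\Phi(\phi):=\frac1N\sum_k\|\rho_k\|_2^2\in[0,1]\,,\qquad\gamma(\phi):=\frac1{N^2}\sum_{k\neq l}\|\rho_{kl}-\rho_k\otimes\rho_l\|_2^2\,.$$

\textbf{Step 1: We prove that $\mathbb E\gamma(\psi')\leqslant C/r$.} Suppose that the spin $l$ of $\phi$ is measured. Its marginal becomes pure, so that $\|\rho_l\|_2^2$ does not decrease. For $k\neq l$, the marginal $\rho_k$ becomes $\rho_k^i$ with probability $p_i$, and $\sum_ip_i\rho_k^i=\rho_k$. The expected increase of $\|\rho_k\|_2^2$ is
$$\sum_ip_i\|\rho_k^i-\rho_k\|_2^2\geqslant\sum_i\|p_i(\rho^i_k-\rho_k)\|_2^2=\sum_i\big\|\Tr_l\big(\pi^i_l(\rho_{kl}-\rho_k\otimes\rho_l)\big)\big\|_2^2\,.$$
Rank-one projections span $\M$, so the average of the last sum over the basis is a positive definite quadratic form in $\rho_{kl}-\rho_k\otimes\rho_l$. Thus $\mathbb E\Phi(\psi_{n+1})\geqslant\mathbb E\Phi(\psi_n)+c\,\mathbb E\gamma(\psi_n)$, and we sum over $n<r$.

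\textbf{Step 2: Conclusion.} The Gram matrix of the vectors $v^\mu_k:=(\sigma^\mu_k-\Tr(\rho_k\sigma^\mu))\phi$ has a squared Hilbert--Schmidt norm at most $N^2\gamma(\phi)+CN$. Since $m\geqslant2$ and $\Delta_k\leqslant2$, we get, for $\|\chi\|\leqslant1$,
$$\frac1N\sum_k\Delta_k(\chi;\phi,\rho)^m\leqslant\frac CN\sum_{k,\mu}|\langle\chi,v^\mu_k\rangle|^2\leqslant C\Big(\gamma(\phi)+\frac1N\Big)^{1/2}\,.$$
We apply this to $\phi=\psi'$, square, and take the expectation. \hfill$\Box$

\medskip
The next statement is the main estimate of the paper.

\begin{Prop}\label{P:obs}
Let $\eps>0$. For every admissible unitary $U$ of duration $t$ and every operator $A$, there exists an operator $\widetilde A$ such that
$$\|UAU^*-\widetilde A\|\leqslant C_\eps e^{(1+\eps)t}\,\bar\nu(A)\,,\qquad\nu(\widetilde A)\leqslant C_\eps e^{\eps t}(I+G+e^t\Pi)\,\nu(A)\,.$$
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{P:obs}:}

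\textbf{Step 1: One time interval.} Let $M\geqslant1$ and let $U$ have a duration at most $M$. The norm of an operator is at most twice its numerical radius. By (\ref{Er}) and Proposition \ref{P:meas},
$$\|[a_j,\mathcal E_r(UAU^*)]\|\leqslant2\sup_{\|\psi\|=1}\mathbb E\,\big|\langle\psi',[a_j,UAU^*]\psi'\rangle\big|\,.$$
On the event $\Delta(\psi',\rho')\leqslant\eta_M$, we use Proposition \ref{P:class}. On its complement, whose probability is at most $C\eta_M^{-2m}(1/r+1/N)$, we use (\ref{rough}). Hence there exist $r=r_M$ and $N'_M$ such that, for $N\geqslant N'_M$,
\begin{equation}\label{onestep}
\nu\big(\mathcal E_r(UAU^*)\big)\leqslant CM\,\Gamma_M\,\nu(A)\,,
\end{equation}
where $C$ does not depend on $M$.

\textbf{Step 2: Iteration.} Assume that $N\geqslant N'_M$. We write $U=U_n\cdots U_1$, with $n=\lceil t/M\rceil$ factors of duration at most $M$, and we set
$$A_0:=A\,,\qquad A_i:=\mathcal E_r(U_iA_{i-1}U_i^*)\,,\qquad\widetilde A:=A_n\,.$$
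By (\ref{G3}), $(I+G+e^M\Pi)(I+G+e^{iM}\Pi)\leqslant C(I+G+e^{(i+1)M}\Pi)$. By induction, (\ref{onestep}) gives
$$\nu(A_i)\leqslant(C_1M^{2m+1})^i\,(I+G+e^{iM}\Pi)\,\nu(A)\,,$$
where $C_1$ does not depend on $M$. We now fix $M=M(\eps)$ such that $C_1M^{2m+1}\leqslant e^{\eps M}$. Since $nM\leqslant t+M$, the bound on $\nu(\widetilde A)$ follows. We also get $\bar\nu(A_i)\leqslant Ce^{(1+\eps)iM}\bar\nu(A)$. By (\ref{Er}) and (\ref{rough}),
$$\|UAU^*-\widetilde A\|\leqslant\sum_{i=1}^n\|A_i-U_iA_{i-1}U_i^*\|\leqslant C_\eps\sum_{i=1}^n\bar\nu(A_{i-1})\leqslant C_\eps e^{(1+\eps)t}\bar\nu(A)\,.$$
Finally, if $N<N'_M$, the scalar operator $\widetilde A:=E_\Lambda A$ is suitable, by (\ref{Haar}). \hfill$\Box$

\subsection{Approximate solution issued from a product state}\label{ss:dec}

\begin{Prop}\label{P:dec}
Let $\eps\in(0,1/2)$, let $U$ be admissible of duration $T\leqslant(\frac12-\eps)\log N$, and let $\Omega$ be a unit product vector for the sites of $\Lambda\setminus\{x\}$. There exist a unitary $u\in\M$ and a unit vector $\Omega_1$ such that
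$$\|U(\chi_x\otimes\Omega)-(u\chi)_x\otimes\Omega_1\|\leqslant C_\eps N^{-c\eps}\quad\text{for every unit vector }\chi\in\C^D\,.$$
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{P:dec}:}

\textbf{Step 1: The approximate solution.} We have $H=H'+\sum_\mu\sigma^\mu_xF^\mu_x$, where $H'$ is admissible and does not act at $x$. Let $U'(t)$ be its propagator and $\Omega(t):=U'(t)\Omega$. Let $\langle F\rangle_t:=\langle\Omega(t),F\Omega(t)\rangle$, and let $u(t)$ be the propagator of $\sum_\mu\langle F^\mu_x(t)\rangle_t\,\sigma^\mu$. Then $\widetilde\psi(t):=(u(t)\chi)_x\otimes\Omega(t)$ satisfies
$$i\frac{d\widetilde\psi}{dt}-H\widetilde\psi=-\sum_\mu\sigma^\mu_x\big(F^\mu_x-\langle F^\mu_x\rangle_t\big)\widetilde\psi\,.$$
By Duhamel's formula,
\begin{equation}\label{Duh}
\|U(\chi_x\otimes\Omega)-\widetilde\psi(T)\|\leqslant\sum_\mu\int_0^T\big\|\big(F^\mu_x(t)-\langle F^\mu_x(t)\rangle_t\big)\Omega(t)\big\|\,dt\,.
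\end{equation}

\textbf{Step 2: Fluctuations of the field.} Let $\Psi:=\ket0_x\otimes\Omega$ and let $\pi_j$ be the projection on the factor of $\Psi$ at the site $j$. Since $1-\prod_j\pi_j\leqslant\sum_j(1-\pi_j)$, every operator $A$ satisfies
\begin{equation}\label{ES}
\|(A-\langle\Psi,A\Psi\rangle)\Psi\|^2\leqslant\sum_j\|[\pi_j,A]\Psi\|^2\leqslant\sum_j\nu_j(A)^2\,.
\end{equation}
Fix $\mu$ and $t\leqslant T$, and let $\beta:=N^{\eps/4}$. By (\ref{G2}), the terms of $F^\mu_x(t)$ with $G_{xk}>\beta/N$ have a total norm at most $C\beta^{1-m'}$. The sum $F$ of the other terms satisfies $\nu_k(F)\leqslant C\beta/N$ for every $k$. Proposition \ref{P:obs}, applied to $U'(t)^*$ and $F$, gives $\widetilde F$ such that
$$\|U'(t)^*FU'(t)-\widetilde F\|+\max_j\nu_j(\widetilde F)\leqslant C_\eps e^{(1+\eps)t}\beta/N\,.$$
We apply (\ref{ES}) to $\widetilde F$. As $e^{(1+\eps)t}\leqslant N^{(1-\eps)/2}$, the integrand of (\ref{Duh}) is at most $C_\eps N^{-\eps/4}+C\beta^{1-m'}$. Since $T\leqslant\log N$, the result follows. \hfill$\Box$

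\section{Construction of fast controls}\label{sec:upper}

Only qubits are needed here. If $D>2$, the Hamiltonians on $\C^2$ or $\C^2\otimes\C^2$ are extended by zero, which leaves $(\C^2)^{\otimes\Lambda}$ invariant. We denote by $X,Y,Z$ the Pauli matrices, with $Z\ket0=\ket0$. We first solve the transfer problem when the medium is a harmonic oscillator. Then we show that the spins of $\Lambda\setminus\{x,y\}$ imitate this oscillator, even under very strong squeezing.

\subsection{Two qubits and one oscillator}

On $L^2(\R)$, let $q$ be the position operator, $p=-i\,d/dq$, and $S=\frac12(qp+pq)$ the generator of dilations. Let $(e_n)_{n\geqslant0}$ be the Hermite functions. A \emph{pulse sequence} is a function $V:\R\to U(\C^2_x\otimes\C^2_y)$ which is a finite product of constant one-qubit unitaries and of functions $s\mapsto e^{i\theta sZ_x}$ and $s\mapsto e^{i\theta sZ_y}$, with $\theta\in\R$. The point of the next statement is that the qubits are coupled first to $q$, then to $p$, and never again to $q$.

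\begin{Prop}\label{P:ideal}
For every $\eta>0$, there exist $\theta_0,\theta_1\in\R$ and pulse sequences $V,W$ such that, for every unit vector $\chi\in\C^2$,
$$\big\|e^{i\theta_1S}\,W(p)\,V(q)\,e^{i\theta_0S}\,(\chi\otimes\ket0\otimes e_0)-\ket0\otimes\chi\otimes e_0\big\|\leqslant\eta\,.$$
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{P:ideal}:} It suffices to obtain an error $O(\eta)$ for $\chi=\ket a$, $a\in\{0,1\}$.

\textbf{Step 1: If $V_x,V_y:\R\to SU(2)$ are measurable, then $V_x(q)\otimes V_y(q)$ is a strong limit of pulse sequences evaluated at $q$.} This is a standard fact of ensemble control (compare \cite{LK}). It suffices to treat one qubit. Let $\beta=\theta q+\theta'$. Conjugating $e^{i\kappa X}$ by $e^{\mp i\beta Z/2}$ gives $\exp(i\kappa(X\cos\beta\pm Y\sin\beta))$, and the Lie product formula then gives $\exp(2i\kappa X\cos\beta)$. By taking products, we obtain $e^{if(q)X}$ for every real trigonometric polynomial $f$ of any period. Every real measurable $f$ is an almost everywhere limit of such polynomials. We conclude by constant conjugations and Euler angles. The same holds with $p$ in place of $q$.

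\textbf{Step 2: A comb in momentum.} Let $E:=\bigcup_{n\in\mathbb Z}[4n,4n+1)$. Let $g>0$ be a centered Gaussian of unit $L^2$ norm, so wide that $\|g(\cdot-k)-g\|\leqslant\eta$ for $0\leqslant k\leqslant5$. Then $\|2g1_E\|=1+O(\eta)$, so there is a smooth function $h>0$ of unit norm with $\|h-2g1_E\|=O(\eta)$. Let $\varphi'$ be the increasing diffeomorphism of $\R$ which transports the density $e_0^2$ to $h^2$, so that $h(\varphi')^2\varphi''=e_0^2$. For $\ell>0$, let
$$f_\ell(q):=\ell^{-1/2}e_0(q/\ell)\,e^{i\ell\varphi(q/\ell)}\,,\qquad\widehat f_\ell(p)=\sqrt{\frac\ell{2\pi}}\int_\R e_0(z)\,e^{i\ell(\varphi(z)-pz)}\,dz\,.$$
We claim that $|\widehat f_\ell|\to h$ in $L^2$ as $\ell\to\infty$. Replace the amplitude $e_0$ by some $A\in C_c^\infty(\R)$. By stationary phase, the modulus converges pointwise to $|A(z_p)|\varphi''(z_p)^{-1/2}$, where $\varphi'(z_p)=p$. All these functions have the $L^2$ norm $\|A\|$, so the convergence holds in $L^2$. They are $1$-Lipschitz functions of $A\in L^2$, so it extends to $A=e_0$, which proves the claim. We fix $\ell$ large. Then $\|\widehat f_\ell-\zeta\|=O(\eta)$ for a measurable function $\zeta$ with $|\zeta|=2g1_E$.

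\textbf{Step 3: Coupling to $q$.} We choose $\theta_0$ such that $e^{i\theta_0S}e_0=|f_\ell|$. Let $\mathsf H$ be the Hadamard gate, $\mathsf n=\ket1\langle1|$ and
$$V(q):=e^{i\ell\varphi(q/\ell)}\,\big(e^{iq\mathsf n}\,\mathsf H\,e^{2iq\mathsf n}\big)\otimes\big(e^{2iq\mathsf n}\,\mathsf H\big)\,.$$
The operator $e^{iq}$ translates the momentum by $1$. Hence, in the momentum representation and up to $O(\eta)$, $V(q)$ sends $\ket a\otimes\ket0\otimes|f_\ell|$ to
\begin{equation}\label{comb}
\frac12\sum_{b,c\in\{0,1\}}(-1)^{ac}\,\zeta(p-2a-2b-c)\,\ket c\otimes\ket b\,.
\end{equation}

\textbf{Step 4: Coupling to $p$.} Define $c(p),e(p)\in\{0,1\}$ by $\lfloor p\rfloor\equiv c(p)+2e(p)$ modulo $4$. Since $\zeta$ is supported in $E$, only the term $c=c(p)$, $b=a\oplus e(p)$ of (\ref{comb}) is nonzero at the point $p$. Thus (\ref{comb}) equals
$$e^{i\omega_a(p)}\,g(p-k_a(p))\,\ket{c(p)}\otimes\ket{a\oplus e(p)}\,,$$
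where $\omega_a$ is real and measurable, and $k_a(p)\in\{0,\dots,5\}$. The operator
$$W(p):=X^{c(p)}\otimes\Big(\mathrm{diag}\big(e^{-i\omega_0(p)},e^{-i\omega_1(p)}\big)\,X^{e(p)}\Big)$$
sends this vector to $g(p-k_a(p))\ket0\otimes\ket a$, which is $O(\eta)$-close to $g(p)\ket0\otimes\ket a$. A dilation $e^{i\theta_1S}$ maps the state with Fourier transform $g$ to $e_0$.

It remains to replace $V$ and $W$ by pulse sequences. Each of them is a scalar function $e^{i\vartheta}$ times a tensor product of two $SU(2)$-valued functions. In $V$, we replace the scalar by $e^{i\vartheta Z_y}$, applied first. In $W$, we replace it by $e^{i\vartheta Z_x}$, applied last. The computations above are unchanged, since the qubit concerned is then in the state $\ket0$. Step 1 now applies. \hfill$\Box$

\subsection{Approximate oscillator}\label{ss:osc}

Fix $\eps\in(0,1)$. In this subsection and in Section \ref{ss:opt}, $N$ is large and the constants may depend on $\eps$.

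Consider the matrix with entries $\min(J_{jk}/\lambda,\beta/N)$ for $j,k\notin\{x,y\}$, and $0$ otherwise. By (\ref{G2}) and Schur's test, it differs from $J/\lambda$ by at most $C\beta^{1-m'}+2\beta N^{-1/2}$ in operator norm, the second term coming from the rows and columns $x,y$. We fix $\beta$ so large that its norm is at least $1-\eps$ for large $N$, and we divide it by this norm. We obtain a symmetric matrix $K$, with zero diagonal, such that
$$\|K\|=1\,,\qquad0\leqslant K_{jk}\leqslant C/N\,,\qquad(1-\eps)K\leqslant J/\lambda\,.$$
By the Perron--Frobenius theorem, $Kv=v$ for a vector $v\geqslant0$ of Euclidean norm $1$. Then $v_j=(Kv)_j\leqslant CN^{-1/2}$.

All the sums below are over $\Lambda\setminus\{x,y\}$. Let $b_j:=(\ket0\langle1|)_j$, $n_j:=b_j^*b_j$, $\Num:=\sum_jn_j$, and
$$H_0:=\frac12\sum_{\{j,k\}}K_{jk}(X_jY_k+Y_jX_k)=i(\mathsf B^*-\mathsf B)\,,\qquad\mathsf B:=\sum_{\{j,k\}}K_{jk}b_jb_k\,,$$
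$$\mathsf a:=\sum_jv_jb_j\,,\qquad Q:=\frac{\mathsf a^*+\mathsf a}{\sqrt2}\,,\qquad P:=\frac{i(\mathsf a^*-\mathsf a)}{\sqrt2}\,,\qquad S_N:=\frac i2(\mathsf a^{*2}-\mathsf a^2)\,.$$
The pair terms of $H_0$ and $S_N$ have the norms $K_{jk}$ and $v_jv_k$, and $J_{jk}/\lambda\geqslant c/N$ for $j\neq k$. Hence, for $\tau\geqslant0$ and $z\in\{x,y\}$, the following unitaries are admissible, with the indicated durations:
\begin{equation}\label{cost}
e^{\pm i\tau H_0}:\ \frac\tau{1-\eps}\,,\qquad e^{i\theta S_N}:\ C|\theta|\,,\qquad e^{i\theta Z_zQ},\ e^{i\theta Z_zP}:\ C|\theta|\sqrt N\,.
\end{equation}
Squeezing compensates for the factor $\sqrt N$, through the operators
$$Q_\tau:=e^{-\tau}\,e^{i\tau H_0}Qe^{-i\tau H_0}\,,\qquad P_\tau:=e^{-\tau}\,e^{-i\tau H_0}Pe^{i\tau H_0}\,.$$

\begin{Prop}\label{P:osc}
The formula $\iota_Ne_n:=(n!)^{-1/2}(\mathsf a^*)^n\ket{0\cdots0}$ defines a linear contraction on $L^2(\R)$. Let $N\to\infty$, with arbitrary sites $x_N\neq y_N$ and with $\tau=\tau_N\geqslant0$ such that $e^{2\tau}/N\to0$. Then, for every $f\in L^2(\R)$ and $\theta\in\R$, we have $\|\iota_Nf\|\to\|f\|$ and
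$$\|e^{i\theta A_N}\iota_Nf-\iota_Ne^{i\theta A}f\|\to0\quad\text{for }(A_N,A)=(Q_\tau,q)\,,\ (P_\tau,p)\,,\ (S_N,S)\,.$$
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{P:osc}:}

\textbf{Step 1: Growth of the number of excitations.} Let $c_j:=\sum_kK_{jk}b_k$. Since $\|K\|=1$ and $\Tr K^2\leqslant C$,
$$\sum_jc_jc_j^*=\sum_{k,l}(K^2)_{kl}\,b_l^*b_k+\sum_k(K^2)_{kk}Z_k\leqslant\Num+C\,.$$
Expanding $\sum_j(b_j-c_j^*)^*(b_j-c_j^*)\geqslant0$, we deduce that $\mathsf B+\mathsf B^*\leqslant\Num+C$. The operator $\mathcal P:=(\Num+1)(\Num+3)(\Num+5)$ satisfies $[\mathcal P,\mathsf B^*]=6(\Num+3)\mathsf B^*(\Num+3)$. Let $\Psi$ be a unit vector, $\Psi(s):=e^{-isH_0}\Psi$ and $F(s):=\langle\Psi(s),\mathcal P\Psi(s)\rangle$. Then
\begin{align*}
F'(s)&=6\big\langle(\Num+3)\Psi(s),(\mathsf B+\mathsf B^*)(\Num+3)\Psi(s)\big\rangle\\
&\leqslant6\big\langle\Psi(s),(\Num+3)^2(\Num+C)\Psi(s)\big\rangle\leqslant6F(s)+CF(s)^{2/3}\,,
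\end{align*}
by H\"older's inequality. Thus $(F^{1/3})'\leqslant2F^{1/3}+C$, and
\begin{equation}\label{moment}
\|(\Num+1)^{3/2}e^{-isH_0}\Psi\|\leqslant Ce^{3s}\|(\Num+1)^{3/2}\Psi\|\,,\qquad\forall s\geqslant0\,.
\end{equation}

\textbf{Step 2: The cubic remainder.} We have $i[H_0,X_j]=(1-2n_j)\sum_kK_{jk}X_k$. Since $Q=2^{-1/2}\sum_jv_jX_j$ and $Kv=v$, this gives
$$i[H_0,Q]=Q-\mathcal R\,,\qquad\mathcal R:=\sqrt2\sum_{j\neq k}v_jK_{jk}X_kn_j\,.$$
In the computational basis, the entries of $\mathcal R$ are nonnegative and bounded by those of $CN^{-3/2}(\sum_kX_k)\Num$. Moreover, $\|\sum_kX_k\Psi\|\leqslant2\sqrt N\|(\Num+1)^{1/2}\Psi\|$. Hence $\|\mathcal R\Psi\|\leqslant CN^{-1}\|(\Num+1)^{3/2}\Psi\|$. As $dQ_s/ds=-e^{-s}e^{isH_0}\mathcal Re^{-isH_0}$, inequality (\ref{moment}) yields
\begin{equation}\label{cubic}
\|(Q_\tau-Q)\Psi\|\leqslant C\,\frac{e^{2\tau}}N\,\|(\Num+1)^{3/2}\Psi\|\,.
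\end{equation}
Conjugation by $i^{\Num}$ sends $Q$ to $P$ and $H_0$ to $-H_0$. Thus $P_\tau-P$ also satisfies (\ref{cubic}).

\textbf{Step 3: Conclusion.} Let $\Psi_n:=\iota_Ne_n$, so that $\Num\Psi_n=n\Psi_n$ and $\mathsf a^*\Psi_n=\sqrt{n+1}\,\Psi_{n+1}$. We have $\mathsf a^*\mathsf a\leqslant\Num$ and
$$[\mathsf a,\mathsf a^*]=1-2\sum_jv_j^2n_j\,,\qquad0\leqslant\sum_jv_j^2n_j\leqslant\frac CN\,\Num\,.$$
In particular $\mathsf a\mathsf a^*\leqslant\Num+1$. The orthogonal vectors $\Psi_n$ therefore have norm at most $1$, and $\iota_N$ is a contraction. For fixed $n$, the commutator also gives $\mathsf a\Psi_n=\sqrt n\,\Psi_{n-1}+O(1/N)$, whence $\|\Psi_n\|\to1$ and $\|\iota_Nf\|\to\|f\|$. Together with (\ref{cubic}), these relations show that, for each of the three pairs,
$$\|(A_N\iota_N-\iota_NA)f\|\to0\,,\qquad\forall f\in\mathrm{span}(e_n)_{n\geqslant0}\,.$$
This space is a core for $q$, $p$ and $S$. We conclude by the Trotter--Kato theorem for varying spaces \cite[Chapter 1, Theorem 6.1]{EK}: if the maps $\iota_N$ are uniformly bounded, such a convergence of the generators of contraction semigroups on a core implies the convergence of the semigroups, in the same sense, on every vector. \hfill$\Box$

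\section{Proof of the main results}

\subsection{The speed limits}

\textbf{Step 1: Theorem \ref{thm:LR} (i).} We apply Proposition \ref{P:obs} to $U^*$ and $A$. Here $\nu_x(A)\leqslant2$ for $x\in\Lambda_1$, and $\nu_x(A)=0$ otherwise. Since $B$ commutes with $E_{\Lambda_2}\widetilde A$, inequality (\ref{Haar}) gives
$$\|[U^*AU,B]\|\leqslant2\|U^*AU-\widetilde A\|+2\sum_{y\in\Lambda_2}\nu_y(\widetilde A)\leqslant C_\eps e^{\eps t}\sum_{x\in\Lambda_1,\,y\in\Lambda_2}\Big(G_{xy}+\frac{e^t}N\Big)\,.$$
In the original unit of time, this is (\ref{LR}).

\textbf{Step 2: Lower bounds on $T_1$ and $T_2$.} Let $\eps\in(0,1/2)$. By Proposition \ref{P:dec}, the marginal at $x$ of an initial product vector stays $o(1)$-close to a pure state up to the time $(\frac12-\eps)\log N$. Hence $T_1\geqslant(\frac12-\eps)\log N$ for large $N$.

Assume that $U$ satisfies (\ref{transfer}), and let $\mathcal V\chi:=\chi_x\otimes\Omega$. Then $X_x\mathcal V=\mathcal VX$ and $\|U^*Z_yU\mathcal V-\mathcal VZ\|\leqslant2\delta$. Therefore
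$$\|[U^*Z_yU,X_x]\|\geqslant\|[Z,X]\|-4\delta=2-4\delta>0\,.$$
If $U$ has the duration $(1-\eps)\log N$, Step 1 bounds the left-hand side by $C_{\eps'}N^{\eps'}(N^{\alpha/d-1}+N^{-\eps})$ for every $\eps'>0$. This tends to $0$ if $\eps'$ is small. Hence $T_2\geqslant(1-o(1))\log N$, for every $\delta<1/2$.

\textbf{Step 3: Lower bounds on $T_3$ and $T_4$.} Suppose that $U=U_2U_1$ performs the third task, where $U_1$ and $U_2$ have the durations $(\frac12-\eps)\log N$ and $(1-\eps)\log N$. Let $u$ and $\Omega_1$ be given by Proposition \ref{P:dec} for $U_1$. Then $U_2u_x$ satisfies (\ref{transfer}) with $\Omega_1$ in place of $\Omega$ and $\delta+o(1)$ in place of $\delta$. For large $N$, this contradicts Step 2. Hence $T_3\geqslant(\frac32-2\eps)\log N$.

Suppose now that $U=U_3U_2U_1$ performs the fourth task, where $U_3$ has the duration $(\frac12-\eps)\log N$. We also apply Proposition \ref{P:dec} to $U_3^*$, the site $y$ and the product vector $\Omega'$, and we obtain a unitary $u'$. Then $(u'_y)^*U_2u_x$ performs the second task with the error $\delta+o(1)$, which is again impossible. Hence $T_4\geqslant(2-3\eps)\log N$ for large $N$.

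\subsection{Optimality}\label{ss:opt}

We use the notations of Section \ref{ss:osc}. Proposition \ref{P:osc} allows arbitrary sequences of sites and of parameters $\tau$, so the conclusions below are uniform with respect to them.

\textbf{Step 1: Upper bounds on $T_2$, $T_3$ and $T_4$.} Let $\theta_0,\theta_1,V,W$ be given by Proposition \ref{P:ideal} with $\eta=\delta/2$; they do not depend on $N$. We define $\tau$ by $e^{2\tau}=N/\log N$, and
$$U_1:=e^{-i\tau H_0}e^{i\theta_0S_N}\,,\quad U_2:=W(e^{-\tau}P)\,e^{2i\tau H_0}\,V(e^{-\tau}Q)\,,\quad U_3:=e^{i\theta_1S_N}e^{-i\tau H_0}\,.$$
By (\ref{cost}), these unitaries are admissible. Up to $O(\sqrt{\log N})$, their durations are $\frac\tau{1-\eps}$, $\frac{2\tau}{1-\eps}$ and $\frac\tau{1-\eps}$. Their product is
$$U_3U_2U_1=e^{i\theta_1S_N}\,W(P_\tau)\,V(Q_\tau)\,e^{i\theta_0S_N}\,.$$
It has a fixed number of factors. Apart from the constant one-qubit gates, each of them is covered by Proposition \ref{P:osc}, on each eigenspace of $Z_x$ or $Z_y$. Since $\iota_Ne_0=\ket{0\cdots0}$, Proposition \ref{P:ideal} shows that $U_3U_2U_1$ performs the fourth task for large $N$. The unitaries $U_1$ and $U_3$ act neither at $x$ nor at $y$. Hence $U_2U_1$ performs the third task, with $\Omega'=U_3^*\ket{0\cdots0}$, and $U_2$ performs the second one, with in addition $\Omega=U_1\ket{0\cdots0}$. Thus
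\begin{equation}\label{upper}
T_k\leqslant\frac{k\log N}{2(1-\eps)}+O(\sqrt{\log N})
\end{equation}
for $k=2,3,4$.

\textbf{Step 2: Upper bound on $T_1$.} We put the spin $x$ in the state $(\ket0+\ket1)/\sqrt2$ and the others in the state $\ket0$, and we apply $\exp(i\theta e^{-\tau}Z_xQ)\,e^{-i\tau H_0}$, with the same $\tau$. The resulting marginal at $x$ has diagonal entries $1/2$. Its off-diagonal entries have the modulus
$$\tfrac12|\langle\Psi_0,e^{2i\theta Q_\tau}\Psi_0\rangle|\longrightarrow\tfrac12|\langle e_0,e^{2i\theta q}e_0\rangle|=\tfrac12e^{-\theta^2}\,.$$
With $e^{-\theta^2}=\delta$, we obtain (\ref{upper}) for $k=1$. Since $\eps$ is arbitrary, Theorem \ref{thm:T} is proved.

\textbf{Step 3: Theorem \ref{thm:LR} (ii).} Let $1\leqslant t\leqslant\log N$ and $2\tau:=(1-\eps)(t-\frac12)$, so that $e^{2\tau}/N\leqslant N^{-\eps}$. By Proposition \ref{P:osc},
$$\|[e^{-iP_\tau},e^{iQ_\tau}]\Psi_0\|\longrightarrow\|[e^{-ip},e^{iq}]e_0\|=|e^i-1|>\tfrac12\,.$$
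Let $n:=\lceil C'\sqrt Ne^{-\tau}\rceil$ and
$$U:=\exp\Big(\frac{ie^{-\tau}}{2n}Z_yP\Big)\,e^{2i\tau H_0}\,\exp\Big(\frac{ie^{-\tau}}{2n}Z_xQ\Big)\,.$$
If the constant $C'\geqslant1$ is large enough, the two outer factors have durations at most $1/4$ by (\ref{cost}). Then $U$ is admissible of duration $t$. We have $U=e^{i\tau H_0}W_nV_ne^{i\tau H_0}$, with $V_n:=e^{iZ_xQ_\tau/(2n)}$ and $W_n:=e^{iZ_yP_\tau/(2n)}$. Let $b:=\ket0\langle1|$. The operator $H_0$ commutes with $b_x$ and $b_y$, and
$$V_nb_xV_n^*=b_x\,e^{iQ_\tau/n}\,,\qquad W_n^*b_yW_n=b_y\,e^{-iP_\tau/n}\,.$$
Any two unitaries satisfy $\|[u_1^n,u_2^n]\|\leqslant n^2\|[u_1,u_2]\|$. Therefore, for large $N$,
$$\|[U^*b_yU,b_x]\|=\|[W_n^*b_yW_n,V_nb_xV_n^*]\|=\|[e^{-iP_\tau/n},e^{iQ_\tau/n}]\|\geqslant\frac1{2n^2}\geqslant c_\eps\frac{e^{(1-\eps)t}}N\,.$$
Exchanging the names of $x$ and $y$ gives the statement. \hfill$\Box$

\end{document}
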